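\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Vol}{\mathcal V}

\title{A Short Proof of Pinned Nonempty Interior for Simplex Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\subset\R^d$ be compact and let $3\leq k\leq d$. Palsson and Psaromiligkos showed that if $\dimH(E)>(d+k-1)/2$, then the set of volumes of $k$-simplices with two prescribed vertices and all other vertices in $E$ contains an interval. We give a short self-contained proof, which allows $k-1$ prescribed vertices at the same threshold.

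One orthogonal projection turns the problem into a question about triangle areas. For these, integration by parts bounds the dyadic pieces of the area measure in mean square, and dilating one side of the triangle makes the bound uniform. Neither Fourier integral operators nor projection theorems are needed. The same estimate recovers the almost-everywhere pinned theorems of Palsson and Psaromiligkos for scalar configuration maps and for triangle areas.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Distance sets, pins and intervals}

Falconer \cite{Falconer} showed that if $E\subset\R^d$, $d\geq2$, is compact and $\dimH(E)>(d+1)/2$, then the distances between points of $E$ form a set of positive Lebesgue measure. A proof that the conjectured exponent $d/2$ suffices has recently been announced \cite{OpenAI}. One can ask instead for an interval of distances. Mattila and Sj\"olin \cite{MattilaSjolin} found one under Falconer's hypothesis. Peres and Schlag \cite{PeresSchlag} found an interval of distances from a single pin $y\in E$ when $\dimH(E)>(d+2)/2$, and this exponent has since been lowered \cite{BFOP,BOP}.

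Palsson and Psaromiligkos \cite{PP} recently obtained pinned results of this kind for volumes of simplices. Our purpose is to give a simple proof of their main theorem, which is Theorem~\ref{thm:main} below.

\subsection{Transversal configuration maps}

For a smooth real function $\Phi$ on an open set $U\subset\R^d\times\R^d$, put
\begin{equation*}
\Delta_\Phi^y(E)=\{\Phi(x,y):x\in E,\ (x,y)\in U\},
\qquad
H(x,y)=\big(\Phi(x,y),\nabla_y\Phi(x,y)\big).
\end{equation*}
We call $\Phi$ \textit{transversal} at a point of $U$ if the differential $D_xH$ is injective there. This is a pointwise form of the transversality condition of \cite{PeresSchlag}.

Greenleaf, Iosevich and Taylor \cite{GIT21} studied the interior of configuration sets through Sobolev estimates for generalized Radon transforms, and pinned versions of their theorem appear in \cite{PP,GPPP}. These transforms are nondegenerate Fourier integral operators exactly when the Phong--Stein matrix
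\begin{equation*}
\begin{pmatrix}
0&D_x\Phi\\
\nabla_y\Phi&D_x\nabla_y\Phi
\end{pmatrix}
\end{equation*}
is invertible; see \cite[Chapter~XI]{Stein}. The last $d$ columns of this matrix form $D_xH$, so nondegeneracy implies transversality.

\begin{theorem}[Pinned scalar configurations]\label{thm:scalar}
Let $\mu$ be a probability measure of finite $s$-energy on a compact set $E\subset\R^d$. Suppose that for $\mu$-almost every $y$ there is $x\in\supp\mu$ such that $\Phi$ is transversal at $(x,y)$. Then, for $\mu$-almost every $y$, the set $\Delta_\Phi^y(E)$ has positive Lebesgue measure if $s>(d+1)/2$, and has nonempty interior if $s>(d+2)/2$.
\end{theorem}

By Fubini's theorem, this contains \cite[Corollary~1.1 and Theorem~1.2]{PP}, where nondegeneracy is assumed at $\mu\times\mu$-almost every pair. It can also be deduced from the projection theorems of \cite{PeresSchlag}. We include it because it takes only a few lines once the estimate needed for volumes is available.

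\subsection{Simplex volumes with prescribed vertices}

For $0\leq l<k\leq d$ and $p_0,\ldots,p_l\in\R^d$, write
\begin{equation*}
\Vol_k^{p_0,\ldots,p_l}(E)
=
\big\{|(p_1-p_0)\wedge\cdots\wedge(p_k-p_0)|:p_{l+1},\ldots,p_k\in E\big\}.
\end{equation*}
Up to the factor $k!$, these are the volumes of the $k$-simplices obtained by completing $p_0,\ldots,p_l$ with points of $E$.

Positive measure of volume sets was studied in \cite{EHI,GGIP}, and Shmerkin and Yavicoli \cite{SY} found the sharp threshold $d-1$ for $k=d$. After the work \cite{GaitanPalsson,BFOPR} on $k<d$, Borges, Foster, Iosevich, Ou and Palsson \cite{BFIOP} reached the threshold $\max\{k-1,(d-k+2)/2\}$, with a suitably chosen base in $E$. As for intervals, Greenleaf, Iosevich and Taylor \cite{GIT22} treated $k=d\geq3$ with one prescribed vertex when $\dimH(E)>d-1+1/d$. The results of \cite{PP} cover all $k$ and rest on the following case.

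\begin{theorem}[Triangles with a prescribed vertex, {\cite[Theorem~1.6]{PP}}]\label{thm:area}
Let $d\geq2$ and let $E\subset\R^d$ be compact with $\dimH(E)>(d+1)/2$. Then $\Vol_2^{x_0}(E)$ has nonempty interior for every $x_0\in\R^d$.
\end{theorem}

The map used in our proof of this theorem can also be inserted in Theorem~\ref{thm:scalar}.

\begin{corollary}[Triangles with a typical second vertex, {\cite[Theorem~1.7]{PP}}]\label{cor:second-vertex}
Let $d\geq2$, let $x_0\in\R^d$, and let $\mu$ be a probability measure of finite $s$-energy on a compact set $E\subset\R^d$. For $\mu$-almost every $y$, the set $\Vol_2^{x_0,y}(E)$ has positive Lebesgue measure if $s>(d+1)/2$, and has nonempty interior if $s>(d+2)/2$.
\end{corollary}

For larger simplices it turns out to be easier to prescribe all vertices but two.

\begin{theorem}[Simplices with a prescribed face]\label{thm:face}
Let $3\leq k\leq d$ and let $E\subset\R^d$ be compact with
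\begin{equation*}
\dimH(E)>\frac{d+k-1}{2}.
\end{equation*}
Then $\Vol_k^{p_0,\ldots,p_{k-2}}(E)$ has nonempty interior for all affinely independent $p_0,\ldots,p_{k-2}\in\R^d$.
\end{theorem}

For $k\geq4$ this gives the larger pin frames sought in \cite[Section~8]{PP}, with no change in the threshold. Releasing all but two of the pins gives the main theorem of that paper.

\begin{theorem}[Simplices with two prescribed vertices, {\cite[Theorem~1.9]{PP}}]\label{thm:main}
Let $3\leq k\leq d$ and let $E\subset\R^d$ be compact with $\dimH(E)>(d+k-1)/2$. Then $\Vol_k^{x_0,y}(E)$ has nonempty interior for all distinct $x_0,y\in\R^d$.
\end{theorem}

The proof in \cite{PP} has two parts. The passage to triangles is an induction on $k$, with a Kaufman-type projection lemma to select a direction at each step. The triangle theorem comes from the smoothing theorem for Fourier integral operators at each fixed level. That requires a rotational-curvature computation, lemmas on derivatives in the level and on input and output frequencies, and a proof that orthogonal pairs form a null set.

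We need none of these. The induction is replaced by a single projection along an arbitrary face. For triangles we estimate only a mean square over the level $t$, which is a matter of Plancherel's theorem and integration by parts. The estimate has the form of a majorant $M_j(t)$ that works for every measure on the pins at once. Since
\begin{equation*}
\log|x\wedge e^vy|=\log|x\wedge y|+v,
\end{equation*}
dilating that measure shifts the level. A bound that holds at most levels therefore holds at all levels, and this produces a continuous density.

Several ingredients are borrowed. The mean-square estimate is of the type proved by Peres and Schlag \cite{PeresSchlag}, and we derive it by the standard argument for oscillatory integral operators \cite{Hormander}. The sampling inequality on cubes is the one behind Gallagher's proof of the large sieve \cite{Gallagher}. The factorization of volumes under projection is used in \cite{SY,GaitanPalsson,PP}. The closest work to ours besides \cite{PP} is \cite{BFIOP}. There a specially selected $(k-2)$-plane is projected out, distances to lines are shown to be transversal, and the Peres--Schlag theorem gives positive measure. Homogeneity of the dot product was exploited in \cite{EHI}, also for positive measure. We have not seen dilations used as they are here, to obtain an interval from transversality at the exponent $(d+1)/2$.

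\subsection{Organization}

Section~\ref{sec:preliminaries} contains three elementary lemmas. Section~\ref{sec:majorant} constructs the majorant and proves Theorem~\ref{thm:scalar}, which the proof of Theorem~\ref{thm:main} does not use. The projection is carried out in Section~\ref{sec:reduction} and the dilation in Section~\ref{sec:triangles}. Section~\ref{sec:simplices} combines them, and Section~\ref{sec:questions} lists two questions.

\section{Preliminaries on energies and dyadic pieces}\label{sec:preliminaries}

All measures are finite, positive, compactly supported Borel measures. For $s>0$, the $s$-energy of $\mu$ is $I_s(\mu)=\iint|x-x'|^{-s}\,d\mu(x)\,d\mu(x')$. We quote only the energy characterization of dimension \cite[Chapter~8]{Mattila}. A compact set of dimension greater than $s$ carries a probability measure of finite $s$-energy, and such a measure vanishes on Borel sets of dimension less than $s$.

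\subsection{Dyadic pieces of a measure on the line}

Write $\widehat\nu(\tau)=\int e^{-2\pi i\tau t}\,d\nu(t)$. Fix $\theta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. The function $\beta(u)=\theta(u)-\theta(2u)$ is supported in $\{1/2\leq|u|\leq2\}$. Define Schwartz functions $\psi_j$ by
\begin{equation*}
\widehat\psi_0=\theta,
\qquad
\widehat\psi_j(\tau)=\beta(2^{-j}\tau)\quad(j\geq1).
\end{equation*}

\begin{lemma}[Densities]\label{lem:densities}
Let $\nu$ be a nonzero measure on $\R$. If $\sum_{j\geq1}\|\psi_j*\nu\|_\infty<\infty$, then $\supp\nu$ contains an interval. If $\sum_{j\geq1}\|\psi_j*\nu\|_2<\infty$, then $\supp\nu$ has positive Lebesgue measure.
\end{lemma}

\begin{proof}
Each $\psi_j*\nu$ is a Schwartz function. Since $\sum_{j=0}^N\widehat\psi_j(\tau)=\theta(2^{-N}\tau)$, the series $\sum_{j\geq0}\psi_j*\nu$ converges to $\nu$ in the sense of distributions. In the first case $\nu$ thus has a continuous density, which is positive on some interval because $\nu\neq0$. In the second case $\nu$ has a nonzero density in $L^2$.
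\end{proof}

\subsection{Sampling on cubes}

\begin{lemma}[Cubes]\label{lem:cubes}
Let $R\geq1$, and let $Q$ run over a partition of $\R^n$ into half-open, axis-parallel cubes of side $1/R$. For every $g\in C_c^\infty(\R^n)$ and every measure $\lambda$ on $\R^n$,
\begin{align}
\sum_Q\sup_Q|g|^2
&\leq
(2R)^n\sum_{\alpha\in\{0,1\}^n}R^{-2|\alpha|}\int|\partial^\alpha g|^2,
\label{eq:sampling}\\
\sum_Q\lambda(Q)^2
&\leq
(\sqrt n/R)^sI_s(\lambda).
\label{eq:cube-energy}
\end{align}
\end{lemma}

\begin{proof}
On an interval $J$ of length $1/R$, the fundamental theorem of calculus gives $\sup_J|h|\leq R\int_J(|h|+R^{-1}|h'|)$. Applying this in each variable yields
\begin{equation*}
\sup_Q|g|\leq R^n\sum_{\alpha\in\{0,1\}^n}R^{-|\alpha|}\int_Q|\partial^\alpha g|.
\end{equation*}
Square, apply Cauchy--Schwarz and sum over $Q$ to get \eqref{eq:sampling}. Inequality \eqref{eq:cube-energy} holds because two points of one cube are within distance $\sqrt n/R$.
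\end{proof}

\subsection{Nonstationary phase}

\begin{lemma}[Integration by parts]\label{lem:phase}
Let $b$ be smooth and supported in a compact set $K\subset\R^m$. Let $f$ be real and smooth near $K$, with $|\nabla f|\geq c>0$ on $K$. For all $s,\Lambda>0$,
\begin{equation*}
\Big|\int e^{-2\pi i\Lambda f}\,b\Big|\leq C\Lambda^{-s},
\end{equation*}
where $C$ depends only on $s$, $c$, $K$ and bounds on $K$ for finitely many derivatives of $f$ and $b$.
\end{lemma}

\begin{proof}
For $\Lambda\leq1$, use the bound $\int|b|$. For $\Lambda>1$, integrate by parts $\lceil s\rceil$ times, using
\begin{equation*}
e^{-2\pi i\Lambda f}
=
\frac{i}{2\pi\Lambda}\,\frac{\nabla f}{|\nabla f|^2}\cdot\nabla e^{-2\pi i\Lambda f}.
\qedhere
\end{equation*}
\end{proof}

\section{A majorant for pinned configuration measures}\label{sec:majorant}

Suppose that $\Phi$ is transversal at $(x_*,y_*)\in U\subset\R^d\times\R^d$. Choose $c>0$ such that $L=D_xH(x_*,y_*)$ satisfies $|Lh|\geq2c|h|$ for all $h\in\R^d$. Take closed balls $X$ and $Y^*$ centered at $x_*$ and $y_*$, so small that $X\times Y^*\subset U$ and $\|D_xH-L\|\leq c$ on $X\times Y^*$. By the mean value inequality,
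\begin{equation}\label{eq:transversal}
|H(x,y)-H(x',y)|\geq c|x-x'|
\qquad(x,x'\in X,\ y\in Y^*).
\end{equation}
Let $Y$ be the closed ball concentric with $Y^*$ of half the radius. We call $X\times Y$ a \textit{patch} at $(x_*,y_*)$.

\begin{proposition}[The majorant]\label{prop:majorant}
Let $X\times Y$ be a patch and let $\mu$ be a measure of finite $s$-energy. Let $\nu_y$ be the image of $\mu|_X$ under $x\mapsto\Phi(x,y)$. There are measurable functions $M_j:\R\to[0,\infty)$, $j\geq1$, with
\begin{equation}\label{eq:majorant-size}
\|M_j\|_2\leq C2^{-\eta j},
\qquad
\eta=s-\frac{d+1}{2},
\end{equation}
such that, for every measure $\lambda$ on $Y$ of finite $s$-energy and every $t\in\R$,
\begin{align}
\int|\psi_j*\nu_y(t)|\,d\lambda(y)&\leq I_s(\lambda)^{1/2}M_j(t),
\label{eq:majorant}\\
\int\|\psi_j*\nu_y\|_2\,d\lambda(y)&\leq I_s(\lambda)^{1/2}\|M_j\|_2.
\label{eq:majorant-norm}
\end{align}
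The functions $M_j$ do not depend on $\lambda$, and $C$ does not depend on $j$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ that equals $1$ on $Y$ and is supported in the interior of $Y^*$. Put $R=2^j$ and
\begin{equation*}
g(y,t)=\chi(y)\,\psi_j*\nu_y(t)=\chi(y)\int_X\psi_j(t-\Phi(x,y))\,d\mu(x).
\end{equation*}
Implicit constants below are independent of $R$. We first show that, for $\alpha\in\{0,1\}^d$,
\begin{equation}\label{eq:mean-square}
R^{-2|\alpha|}\iint|\partial_y^\alpha g(y,t)|^2\,dt\,dy\lesssim R^{1-s}.
\end{equation}

The Fourier transform in $t$ of $R^{-|\alpha|}\partial_y^\alpha g$, evaluated at $\tau=Ru$, is
\begin{equation*}
\int_X\beta(u)R^{-|\alpha|}\partial_y^\alpha\big(\chi(y)e^{-2\pi iRu\Phi(x,y)}\big)\,d\mu(x)
=
\int_Xa(x,y,u)e^{-2\pi iRu\Phi(x,y)}\,d\mu(x).
\end{equation*}
By the product rule, $a$ is a polynomial in $1/R$ whose coefficients are fixed smooth functions. Hence each derivative of $a$ is bounded uniformly in $R$. As a function of $(y,u)$, it is supported in $K=Y^*\times\{1/2\leq|u|\leq2\}$. By Plancherel's theorem, the left side of \eqref{eq:mean-square} equals
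\begin{equation*}
R\int_X\int_X
\Big(\int_Ke^{-2\pi iR|x-x'|f(y,u)}\,a(x,y,u)\overline{a(x',y,u)}\,dy\,du\Big)
\,d\mu(x)\,d\mu(x'),
\end{equation*}
where
\begin{equation*}
f(y,u)=u\,\frac{\Phi(x,y)-\Phi(x',y)}{|x-x'|}.
\end{equation*}
The diagonal $x=x'$ is null because $I_s(\mu)<\infty$. The mean value theorem in $x$ bounds each derivative of $f$ on $K$, uniformly in $x$ and $x'$. Since $|u|\geq1/2$ on $K$, \eqref{eq:transversal} gives
\begin{equation*}
|\nabla_{y,u}f|\geq\frac{|H(x,y)-H(x',y)|}{2|x-x'|}\geq\frac c2.
\end{equation*}
By Lemma~\ref{lem:phase}, the inner integral is $O((R|x-x'|)^{-s})$. The whole expression is therefore $O(R^{1-s}I_s(\mu))$, which proves \eqref{eq:mean-square}.

Now take the cubes of Lemma~\ref{lem:cubes} in $\R^d$, and define
\begin{equation*}
g_Q(t)=\sup_{y\in Q}|g(y,t)|,
\qquad
M_j(t)^2=(\sqrt d/R)^s\sum_Qg_Q(t)^2.
\end{equation*}
Integrating \eqref{eq:sampling} in $t$ and using \eqref{eq:mean-square}, we obtain
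\begin{equation*}
\|M_j\|_2^2\lesssim R^{-s}R^dR^{1-s}=R^{-2\eta}.
\end{equation*}
Since $\chi=1$ on $Y$, the left sides of \eqref{eq:majorant} and \eqref{eq:majorant-norm} are at most $\sum_Q\lambda(Q)g_Q(t)$ and $\sum_Q\lambda(Q)\|g_Q\|_2$, respectively. Both inequalities now follow from Cauchy--Schwarz and \eqref{eq:cube-energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Consider the patches $X\times Y$ at points $(x_*,y_*)$ with $x_*\in\supp\mu$. The interiors of the balls $Y$ cover $\mu$-almost every point, and so do countably many of them. It thus suffices to treat almost every $y\in Y$ for one such patch. Since $\mu(X)>0$, each $\nu_y$ is nonzero, and its support lies in the compact set $\Phi(E\cap X,y)\subset\Delta_\Phi^y(E)$.

Apply \eqref{eq:majorant-norm} with $\lambda=\mu|_Y$. If $\eta>0$, then $\sum_j\|\psi_j*\nu_y\|_2<\infty$ for $\lambda$-almost every $y$. If $\eta>1/2$, then $\sum_j2^{j/2}\|\psi_j*\nu_y\|_2<\infty$ for $\lambda$-almost every $y$. Fourier inversion and Cauchy--Schwarz give $\|\psi_j*\nu_y\|_\infty\leq2\cdot2^{j/2}\|\psi_j*\nu_y\|_2$, so Lemma~\ref{lem:densities} yields both conclusions.
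\end{proof}

\section{Reduction to triangles by one projection}\label{sec:reduction}

\begin{lemma}[Projecting out a face]\label{lem:reduction}
Let $3\leq k\leq d$, let $E\subset\R^d$ be compact, and let $p_1,\ldots,p_{k-2}\in\R^d$ be linearly independent with span $V$. Let $P$ be the orthogonal projection onto $V^\perp$, and put $F=P(E)$. Then
\begin{equation*}
\Vol_k^{0,p_1,\ldots,p_{k-2}}(E)=|p_1\wedge\cdots\wedge p_{k-2}|\,\Vol_2^0(F),
\qquad
\dimH(F)\geq\dimH(E)-(k-2).
\end{equation*}
\end{lemma}

\begin{proof}
Replacing $x,y$ by $Px,Py$ does not change $p_1\wedge\cdots\wedge p_{k-2}\wedge x\wedge y$, and it makes the Gram matrix of these $k$ vectors block diagonal. Hence
\begin{equation*}
|p_1\wedge\cdots\wedge p_{k-2}\wedge x\wedge y|
=
|p_1\wedge\cdots\wedge p_{k-2}|\,|Px\wedge Py|,
\end{equation*}
which is the first assertion. For the second, choose a ball $B\subset V$ with $E\subset F+B$. If $D\subset V^\perp$ is a ball of radius $r\leq1$, then $D+B$ is covered by $O(r^{-(k-2)})$ balls of radius $r$. Thus $\mathcal H^\sigma(F)=0$ implies $\mathcal H^{\sigma+k-2}(E)=0$.
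\end{proof}

\section{Triangle areas and dilations}\label{sec:triangles}

In this section $d\geq2$, and we translate so that $x_0=0$. Set
\begin{equation*}
\Phi(x,y)=\log|x\wedge y|
\qquad\text{on}\qquad
U=\{(x,y):x\cdot y>0,\ x\wedge y\neq0\}.
\end{equation*}

\begin{lemma}[Transversality of the area]\label{lem:area}
The map $\Phi$ is transversal at every point of $U$. If $\mu$ has finite $s$-energy for some $s>1$, then for every nonzero $y\in\supp\mu$ there is $x\in\supp\mu$ with $(x,y)\in U$.
\end{lemma}

\begin{proof}
Let $(x,y)\in U$, and let $q$ be the orthogonal projection of $y$ onto $x^\perp$. Then $e^\Phi=|x||q|$, so $w=\nabla_y\Phi$ equals $q/|q|^2$. Since $x\cdot y>0$, the vector $y-q$ is a positive multiple of $x$. Therefore
\begin{equation*}
x=\frac{e^\Phi}{|q|}\,\frac{y-q}{|y-q|},
\qquad
q=\frac{w}{|w|^2}.
\end{equation*}
For fixed $y$, these formulas give a smooth left inverse of $x\mapsto H(x,y)=(\Phi,w)$. By the chain rule, $D_xH$ is injective.

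For the second assertion, the open ball $B(y,|y|)$ has positive $\mu$-measure, while the line $\R y$ has measure zero. So the ball contains a point $x\in\supp\mu$ off that line, and $x\cdot y\geq|y|^2-|x-y||y|>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Take $(d+1)/2<s<\dimH(E)$ and a probability measure $\mu$ on $E$ of finite $s$-energy. By Lemma~\ref{lem:area}, there is a patch $X\times Y$ at some point $(x_*,y_*)$ with $x_*,y_*\in\supp\mu$. Let $\nu_y$ and $M_j$ be as in Proposition~\ref{prop:majorant}.

Choose a closed ball $Y_0$ centered at $y_*$ and a number $\eps>0$ such that $e^vY_0\subset Y$ for $0\leq v\leq\eps$. Put $\lambda=\mu|_{Y_0}$, and let $\nu$ be the image of $\mu|_X\times\lambda$ under $\Phi$. Then $\nu$ is nonzero and is supported in the compact set $\Phi(E\cap X,E\cap Y_0)$.

For $0\leq v\leq\eps$, let $\lambda_v$ be the image of $\lambda$ under $y\mapsto e^vy$. It is a measure on $Y$ with $I_s(\lambda_v)=e^{-sv}I_s(\lambda)\leq I_s(\mu)$. Since $\Phi(x,e^vy)=\Phi(x,y)+v$, we have
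\begin{equation*}
\psi_j*\nu(t)
=
\iint_{X\times Y_0}\psi_j\big(t+v-\Phi(x,e^vy)\big)\,d\mu(x)\,d\lambda(y)
=
\int\psi_j*\nu_y(t+v)\,d\lambda_v(y).
\end{equation*}
Applying \eqref{eq:majorant} to $\lambda_v$ gives
\begin{equation*}
|\psi_j*\nu(t)|\leq I_s(\mu)^{1/2}M_j(t+v)
\qquad(t\in\R,\ 0\leq v\leq\eps).
\end{equation*}
The left side does not involve $v$. Averaging over $v$ and using Cauchy--Schwarz and \eqref{eq:majorant-size}, we find
\begin{equation*}
\|\psi_j*\nu\|_\infty
\leq
I_s(\mu)^{1/2}\eps^{-1/2}\|M_j\|_2
\lesssim
2^{-\eta j}.
\end{equation*}
As $\eta>0$, Lemma~\ref{lem:densities} provides an interval in $\supp\nu$. Its image under the exponential function is an interval in $\Vol_2^0(E)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second-vertex}]
Since $\mu(\{0\})=0$, Lemma~\ref{lem:area} verifies the hypothesis of Theorem~\ref{thm:scalar}. The exponential function maps $\Delta_\Phi^y(E)$ into $\Vol_2^{0,y}(E)$ and preserves both conclusions.
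\end{proof}

\section{Consequences for simplex volumes}\label{sec:simplices}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
Translate so that $p_0=0$, and apply Lemma~\ref{lem:reduction}. The compact set $F$ lies in a Euclidean space of dimension $n=d-k+2\geq2$, and
\begin{equation*}
\dimH(F)>\frac{d+k-1}{2}-(k-2)=\frac{n+1}{2}.
\end{equation*}
By Theorem~\ref{thm:area}, $\Vol_2^0(F)$ contains an interval. Hence so does its positive multiple $\Vol_k^{0,p_1,\ldots,p_{k-2}}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $p_0=x_0$ and $p_1=y$. Since $\dimH(E)>k-3$, we can choose $p_2,\ldots,p_{k-2}\in E$ one at a time, each outside the affine span of the earlier points. For $k=3$ there is nothing to choose. Then
\begin{equation*}
\Vol_k^{p_0,\ldots,p_{k-2}}(E)\subset\Vol_k^{x_0,y}(E),
\end{equation*}
and the left side contains an interval by Theorem~\ref{thm:face}.
\end{proof}

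\begin{remark}[The projection loses nothing]
If $F\subset\R^{d-k+2}$ is compact, then $E=F\times[0,1]^{k-2}$ has dimension $\dimH(F)+k-2$. Pinning the origin and the last $k-2$ coordinate vectors gives exactly the set $\Vol_2^0(F)$. So the optimal threshold in Theorem~\ref{thm:face} exceeds the optimal threshold for Theorem~\ref{thm:area} in $\R^{d-k+2}$ by precisely $k-2$.
\end{remark}

\section{Further questions}\label{sec:questions}

The thresholds above are those of \cite{PP}, and we do not know whether they are sharp. By the last remark, any improvement of Theorem~\ref{thm:face} is an improvement for triangles.

\begin{question}[One prescribed vertex]
Does Theorem~\ref{thm:area} hold with an exponent smaller than $(d+1)/2$?
\end{question}

Our dilation argument relies on integration over the second vertex. When that vertex is fixed, dilating it only translates $\nu_y$, so the argument leaves open the following problem from \cite[Section~8]{PP}.

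\begin{question}[A typical second vertex]
Does the nonempty-interior conclusion of Corollary~\ref{cor:second-vertex} hold for all $s>(d+1)/2$?
\end{question}

\end{document}
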